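\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=23mm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\leb}{\mathcal{L}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title{A short construction of Delone sets that are\\ non-rectifiable under Lipschitz bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhat and Dymond proved that, for $d\ge 2$, some Delone set in $\R^d$ has no Lipschitz, pointwise co-Lipschitz bijection to or from $\Z^d$. We give a short proof which assumes only textbook facts about Lipschitz mappings. A brief additional argument removes the co-Lipschitz hypothesis, and so answers a question of Viera.
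\end{abstract}

\section{Introduction}
Furstenberg and Gromov asked whether all Delone sets in $\R^d$ are bi-Lipschitz equivalent to the integer lattice. For $d\ge2$, Burago and Kleiner \cite{BK} and McMullen \cite{McM} found counterexamples by discretising a density which is not the Jacobian of a bi-Lipschitz mapping. Viera \cite{Viera} asked what happens when nothing is required of the inverse.

\begin{question}\label{q}
Can every Delone set in $\R^d$ be matched with $\Z^d$ by a Lipschitz bijection?
\end{question}

Bhat and Dymond \cite{BD} left this open, but settled it under a weak condition on the inverse.

\begin{define}
Let $D,E\subseteq\R^d$ and $a\in D$. A bijection $g\colon D\to E$ is \emph{co-Lipschitz at $g(a)$} if there is $K>0$ with $\|x-a\|\le K\|g(x)-g(a)\|$ for all $x\in D$. It is \emph{pointwise co-Lipschitz} if this holds for each $a\in D$, with $K$ depending on $a$.
\end{define}

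\begin{thm}[{\cite[Theorem 1.5]{BD}}]\label{thm:main}
For every $d\ge2$ there is a Delone set $Y\subset\R^d$ such that no Lipschitz bijection $Y\to\Z^d$ and no Lipschitz bijection $\Z^d\to Y$ is pointwise co-Lipschitz.
\end{thm}

In \cite{BD} the second assertion is phrased for the inverse mapping: no bijection $Y\to\Z^d$ is both pointwise Lipschitz and co-Lipschitz. Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We keep the two-step plan of \cite{BK,McM}, called the \emph{pushforward method} in \cite{BD}.
\begin{enumerate}[(A)]
\item Build a Delone set which resembles a given density $\rho$ at large scales. Rescale a bijection with $\Z^d$ to obtain a Lipschitz solution $f\colon\R^d\to\R^d$ of
\begin{equation}\label{eq:two}
f\#(\rho\leb)=\leb\qquad\text{or}\qquad f\#\leb=\rho\leb .
\end{equation}
\item Find $\rho$ for which neither equation has a Lipschitz solution.
\end{enumerate}

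The difficulty lies in (B). In \cite{BD} each equation is treated by its own porosity argument, and both arguments rest on two substantial results of Dymond, Kalu\v{z}a and Kopeck\'a. One is a bi-Lipschitz decomposition \cite[Proposition 2.15]{DKK}, obtained from degree theory or from a theorem of Bonk and Kleiner \cite{BoK}. The other, \cite[Lemma 4.6]{DKK}, comes from running the multiscale iteration of Burago and Kleiner for several mappings at once.

We replace each of these results by a short argument built on one integration by parts (Lemmas~\ref{lem:branches} and~\ref{lem:tube}). The density is written down directly. It oscillates in thin tubes along \emph{all} rational segments parallel to $e_1$, so we may go straight to a segment of almost maximal stretch, with no iteration. The two equations are excluded by the same argument. Degree theory, porosity and Baire category are not used. Our density is discontinuous, which is harmless for Theorem~\ref{thm:main}; we do not recover the separate result \cite[Theorem 1.11]{BD} on typical continuous densities.

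Several ingredients have a history. Rescaling about the origin to reach \eqref{eq:two} is taken from \cite{BD}. Oscillation along an almost maximally stretched segment is the mechanism of \cite{BK,McM}; see also \cite{Kal}. Passing to inverse branches, solving for the density on one branch, and combining several mappings into one are ideas of \cite{DKK}. The closest relative of Lemma~\ref{lem:tube} is due to Tak\'a\v{c} \cite{Tak}, who combines the Burago--Kleiner iteration with Stokes' theorem to treat sums of Jacobians with Lipschitz coefficients. The use of Piola's identity to control an inverse is familiar from nonlinear elasticity; compare \cite{Ball,FG}.

The same Delone set turns out to answer Question~\ref{q}.

\begin{thm}\label{thm:lip}
For every $d\ge2$ there is a Delone set $Y\subset\R^d$ with no Lipschitz bijection $Y\to\Z^d$ and no Lipschitz bijection $\Z^d\to Y$.
\end{thm}

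\subsection{Structure of the paper}
Call $f\colon\R^d\to\R^d$ \emph{regular} if it is Lipschitz and $f\#\leb\le C\leb$ for some constant $C$. Sections~\ref{sec:A} and~\ref{sec:B} carry out steps (A) and (B), in the following forms.

\begin{thm}\label{thm:A}
Let $\rho\colon\R^d\to[1,2]$ be a Borel function with $\rho-1$ integrable. There is a Delone set $Y\subset\R^d$ with the following property. If some Lipschitz bijection $Y\to\Z^d$ or $\Z^d\to Y$ is co-Lipschitz at a point, then one of the equations \eqref{eq:two} has a regular solution.
\end{thm}

\begin{thm}\label{thm:B}
Let $d\ge2$. There is a Borel function $\rho\colon\R^d\to[1,2]$, with $\rho-1$ integrable, such that
\begin{equation}\label{eq:general}
f\#(\rho\leb)=\sum_{j=1}^m c_j\,(f_j\#\leb)\qquad\text{on }W
\end{equation}
fails for all regular mappings $f,f_1,\dots,f_m$, all $c_1,\dots,c_m\in\R$ and all balls $W$ meeting $f(\R^d)$.
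\end{thm}

Both equations in \eqref{eq:two} have the form \eqref{eq:general}, with $m=1$ and one of the two mappings equal to the identity. Hence Theorems~\ref{thm:A} and~\ref{thm:B} together prove Theorem~\ref{thm:main}. Section~\ref{sec:lip} contains the extra argument for Theorem~\ref{thm:lip} and is not needed for Theorem~\ref{thm:main}.

\subsection{Notation and preliminaries}
\paragraph{Sets and measures}
Vectors carry the Euclidean norm and matrices the operator norm. Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius. A set $Y\subset\R^d$ is a \emph{Delone set} if the distances between its distinct points are bounded away from zero and $\operatorname{dist}(\cdot,Y)$ is bounded on $\R^d$. Lebesgue measure is denoted by $\leb$ and is understood when an integral names no measure. The measure with density $\rho$ is $\rho\leb$, and $f\#\mu(A)=\mu(f^{-1}(A))$.

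\paragraph{Mappings}
We write $\Jac(f)=\det Df$. The adjugate of a $d\times d$ matrix $A$ satisfies $A\adj(A)=\adj(A)A=(\det A)I$ and $\|\adj(A)\|\le\|A\|^{d-1}$. Besides Lipschitz extension and the theorems of Rademacher and Arzel\`a--Ascoli, we use three standard facts. Let $U\subseteq\R^d$ be open and $f\colon U\to\R^d$ be Lipschitz.
\begin{enumerate}[(i)]
\item \emph{The area formula} \cite[\S3.3]{EG}: $\int_U u\,|\Jac(f)|=\int_{\R^d}\sum_{x\in f^{-1}(y)}u(x)\,dy$ for integrable $u$. In particular, for almost every $y$, the derivative $Df$ exists and is invertible at every point of $f^{-1}(y)$.
\item A bounded measurable function on $\R^d$ whose distributional partial derivatives lie in $L^\infty$ agrees almost everywhere with a Lipschitz function \cite[\S5.8.2]{Evans}.
\item \emph{Piola's identity}: if $v\in\R^d$ and $\phi$ is Lipschitz with compact support in $U$, then
\begin{equation}\label{eq:piola}
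\int_U\nabla\phi\cdot\adj(Df)v=0.
\end{equation}
For smooth $f$ the field $\adj(Df)v$ is divergence free \cite[\S8.1.4]{Evans}. The Lipschitz case follows by mollification and dominated convergence.
\end{enumerate}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
We first place approximations of $\rho$ in disjoint annuli. Choose Lipschitz functions $\eta_n\colon\R^d\to[0,1]$, compactly supported in $\R^d\setminus\{0\}$, with $\eta_n\to\rho-1$ in $L^1(\R^d)$. Take $R_n>n+\Lip(\eta_n)$ so large that $\eta_n$ is supported in $A_n=\{x:1/R_n<\|x\|<R_n\}$. Put $T_1=1$ and $T_{n+1}=R_nR_{n+1}T_n$. The annuli $T_nA_n$ are pairwise disjoint, so
\[
P(x)=1+\sum_{n=1}^\infty\eta_n(x/T_n)
\]
takes values in $[1,2]$. The function $P_n(x)=P(T_nx)$ equals $1+\eta_n$ on $A_n$, and hence $P_n\to\rho$ in $L^1_{\rm loc}$.

For each $z\in\Z^{d-1}$, cut the column $\R\times(z+[0,1)^{d-1})$ into consecutive boxes $[t,t')\times(z+[0,1)^{d-1})$ over each of which $P$ has integral $1$. Let $Y$ be the set of their corners $(t,z)$. Since $\frac12\le t'-t\le1$, this is a Delone set. For $D\in\{Y,\Z^d\}$ put
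\[
\mu_n^D=T_n^{-d}\sum_{x\in D}\delta_{x/T_n},\qquad\text{and let}\qquad \rho^Y=\rho,\quad\rho^{\Z^d}=1.
\]

\begin{lemma}\label{lem:limit}
If continuous functions $\psi_n$, supported in a common ball, converge uniformly to $\psi$, then $\int\psi_n\,d\mu_n^D\to\int\psi\rho^D$.
\end{lemma}
\begin{proof}
Let $T_n\pi_n(x)\in Y$ be the corner of the box containing $T_nx$. Then $\|\pi_n(x)-x\|\le\sqrt d/T_n$ and
\begin{equation}\label{eq:boxes}
\mu_n^Y=\pi_n\#(P_n\leb).
\end{equation}
The functions $\psi_n\circ\pi_n$ vanish outside a fixed ball and converge uniformly to $\psi$, so $\int(\psi_n\circ\pi_n)P_n\to\int\psi\rho$. For $\Z^d$, use unit cubes and replace $P$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $g\colon D\to E$ be a Lipschitz bijection, where $(D,E)$ is $(Y,\Z^d)$ or $(\Z^d,Y)$. Extend it to an $L$-Lipschitz mapping of $\R^d$ and put $F_n(x)=g(T_nx)/T_n$. Then $F_n$ is $L$-Lipschitz, $F_n(0)\to0$ and, as $g\colon D\to E$ is a bijection,
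\begin{equation}\label{eq:discrete}
F_n\#\mu_n^D=\mu_n^E.
\end{equation}
Along a subsequence, $F_n$ converges locally uniformly to a Lipschitz mapping $f$.

Suppose that the bijection is co-Lipschitz at a point. Then $\|x\|\le K(1+\|g(x)\|)$ on $D$ for some $K$. As $\operatorname{dist}(\cdot,D)$ is bounded, the same holds on $\R^d$ with a larger $K$, and so $\|x\|\le K(1+\|F_n(x)\|)$ for all $x$ and $n$. Thus, for $\psi\in C_c(\R^d)$, the functions $\psi\circ F_n$ are supported in a common ball, and along the subsequence they converge uniformly to $\psi\circ f$. Integrating $\psi$ against \eqref{eq:discrete} and applying Lemma~\ref{lem:limit} to both sides gives $f\#(\rho^D\leb)=\rho^E\leb$. This is one of the equations \eqref{eq:two}, and it implies $f\#\leb\le2\leb$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}
We first express pushforward measures locally as sums of Jacobians. We then construct $\rho$, together with test functions which correlate with $\rho$ but not with Jacobians.

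\subsection{Inverse branches}
\begin{lemma}\label{lem:branches}
Let $f$ be regular and $W$ be a ball. There is a ball $V\subseteq W$ such that $f^{-1}(V)$ is a disjoint union of open sets $U_1,\dots,U_N$, each mapped bijectively onto $V$ by $f$. The inverses $h_i\colon V\to U_i$ are Lipschitz, and each $\Jac(h_i)$ has a constant sign $\varepsilon_i\in\{\pm1\}$ almost everywhere. If $W$ meets $f(\R^d)$, then $N\ge1$.
\end{lemma}
\begin{proof}
Let $f$ be $L$-Lipschitz with $f\#\leb\le C\leb$. Preimages of null sets are null. Preimages of bounded sets are bounded, since otherwise the preimage of some ball would contain infinitely many disjoint unit balls. Hence $f$ maps closed sets to closed sets. By the area formula, the number of preimages has integral at most $CL^d\leb(A)$ over any bounded Borel set $A$. So there is a set $\Gamma$ of full measure whose points have at most $CL^d$ preimages, at each of which $Df$ exists and is invertible.

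For $u\in C_c^\infty(\R^d)$ define the bounded function
\[
u_*(y)=\sum_{x\in f^{-1}(y)}u(x)\sgn\Jac(f)(x),\qquad y\in\Gamma.
\]
If $\phi\in C_c^\infty(\R^d)$, then $\nabla(\phi\circ f)\cdot\adj(Df)e_j=((\partial_j\phi)\circ f)\Jac(f)$. The area formula and \eqref{eq:piola}, with test function $u\,(\phi\circ f)$, therefore give
\[
\int u_*\,\partial_j\phi=\int u\,((\partial_j\phi)\circ f)\Jac(f)=-\int(\phi\circ f)\,\nabla u\cdot\adj(Df)e_j .
\]
The last integral is at most $CL^{d-1}\|\nabla u\|_\infty\int|\phi|$ in absolute value. Thus $u_*$ agrees almost everywhere with a Lipschitz function. For each ball $B$ with rational centre and radius, fix $\chi_B\in C_c^\infty(2B)$ equal to $1$ on $B$. After removing a null set from $\Gamma$, all the functions $(\chi_B)_*$ and $(\chi_B\id)_*$, the latter defined coordinatewise, are Lipschitz on $\Gamma$.

Among the points of $\Gamma\cap W$, choose $y_0$ with the most preimages, say $x_1,\dots,x_N$. The set $f^{-1}(\Gamma)$ has full measure and is therefore dense, so $N\ge1$ if $W$ meets $f(\R^d)$. Choose rational balls $B_i\ni x_i$ with the $2B_i$ pairwise disjoint. Since $f$ is a closed mapping, some ball $V\subseteq W$ centred at $y_0$ satisfies $f^{-1}(V)\subseteq\bigcup_iB_i$. On $\Gamma\cap V$ the function $(\chi_{B_i})_*$ counts the preimages in $B_i$ with signs. It is integer valued and Lipschitz, so after shrinking $V$ it is constant, equal to its value $\varepsilon_i\in\{\pm1\}$ at $y_0$.

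Every $y\in\Gamma\cap V$ thus has a preimage in each $U_i=B_i\cap f^{-1}(V)$. By the maximality of $N$ it has exactly one, $h_i(y)$, and $\Jac(f)$ has sign $\varepsilon_i$ there. Consequently $h_i=\varepsilon_i(\chi_{B_i}\id)_*$ on $\Gamma\cap V$, so $h_i$ extends to a Lipschitz mapping on $V$. By continuity $f\circ h_i=\id$ on $V$, and so $h_i(V)\subseteq\overline{B_i}\cap f^{-1}(V)=U_i$. Likewise $h_i\circ f=\id$ on the dense subset $U_i\cap f^{-1}(\Gamma)$ of $U_i$, hence on $U_i$. Finally, the chain rule shows that $\Jac(h_i)$ has sign $\varepsilon_i$ almost everywhere.
\end{proof}

The conclusion passes to every smaller ball. By the area formula for the $h_i$, it implies that
\begin{equation}\label{eq:density}
f\#(\sigma\leb)=\Big(\sum_{i=1}^N\varepsilon_i\,(\sigma\circ h_i)\Jac(h_i)\Big)\leb\qquad\text{on }V
\end{equation}
for every Borel function $\sigma\colon\R^d\to[1,2]$.

\subsection{The density}
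A \emph{rational segment} is a segment $[a,a+\ell e_1]$ with $a\in\Q^d$ and $0<\ell\in\Q$. List them as $[a_k,a_k+\ell_ke_1]$, $k\ge1$, with each appearing infinitely often. Starting from $\rho_0=1$, we define Lipschitz functions $\rho_k\colon\R^d\to[1,2]$ inductively. Let
\[
Q_k=a_k+(0,\ell_k)\times(0,r_k)^{d-1},
\]
where $\ell_k/r_k\in\N$ and $r_k$ is so small that
\begin{equation}\label{eq:small}
r_k\big(1+\Lip(\rho_{k-1})\big)\le\tfrac1k\qquad\text{and}\qquad\leb(Q_k)\le2^{-k}\leb(Q_j)\quad\text{for }1\le j<k.
\end{equation}
This is possible because $d\ge2$.

The tube $Q_k$ is a row of cubes of side $r_k$. On each cube let $\phi_k$ be the distance to the boundary of that cube, and let $\phi_k=0$ outside $Q_k$. Then $\phi_k$ is $1$-Lipschitz and $0\le\phi_k\le r_k$. Each cube splits into $2d$ congruent pyramids according to the nearest face. Hence $\partial_1\phi_k=\mathbf 1_{Q_k^+}-\mathbf 1_{Q_k^-}$ almost everywhere, for disjoint open sets $Q_k^\pm\subset Q_k$ of measure $\leb(Q_k)/(2d)$ each. Put
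\[
\rho_k=\rho_{k-1}+(2-\rho_{k-1})\theta^++(1-\rho_{k-1})\theta^-,
\]
where $\theta^\pm\in C_c^\infty(Q_k^\pm)$ take values in $[0,1]$. As $\theta^\pm\to\mathbf 1_{Q_k^\pm}$ in $L^1$, the integral $\int\rho_k\,\partial_1\phi_k$ tends to $\leb(Q_k)/(2d)$. We fix $\theta^\pm$ so that
\begin{equation}\label{eq:correlation}
\int\rho_k\,\partial_1\phi_k\ge\frac{\leb(Q_k)}{3d}.
\end{equation}

Let $\rho=\limsup_k\rho_k$. Since $\rho_j=\rho_{j-1}$ outside $Q_j$, we have $\rho=\rho_k$ outside $\bigcup_{j>k}Q_j$. By \eqref{eq:small}, the function $\rho-1$ is integrable and
\begin{equation}\label{eq:tail}
\int|\rho-\rho_k|\le2^{-k}\leb(Q_k),\qquad k\ge1.
\end{equation}

\begin{lemma}\label{lem:tube}
Let $U$ be a ball, $g_1,\dots,g_s\colon U\to\R^d$ be $L$-Lipschitz and $\delta>0$. There are infinitely many $k$ such that $\overline{Q_k}\subset U$ and, for every $i$ and every Lipschitz $w\colon U\to[1,2]$,
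\[
\Big|\int_U w\Jac(g_i)\,\partial_1\phi_k\Big|\le\big(2L^{d-1}\delta+L^dr_k\Lip(w)\big)\leb(Q_k).
\]
\end{lemma}
\begin{proof}
Let $G=(g_1,\dots,g_s)\colon U\to\R^{sd}$, and let $M$ be the supremum of $\|G(a+\ell e_1)-G(a)\|/\ell$ over the rational segments in $U$. By continuity the bound $M$ holds for all segments in $U$ parallel to $e_1$, so $\|\partial_1G\|\le M$ almost everywhere. Fix a rational segment in $U$ for which
\[
v=(v_1,\dots,v_s)=\frac{G(a+\ell e_1)-G(a)}{\ell}\qquad\text{satisfies}\qquad\|v\|^2>M^2-\delta^2,
\]
and let $k\to\infty$ through the indices of this segment. Eventually $\overline{Q_k}\subset U$. Integrating along lines parallel to $e_1$ shows that the mean of $\partial_1G$ over $Q_k$ tends to $v$. Since $\|\partial_1G-v\|^2\le M^2-2v\cdot\partial_1G+\|v\|^2$, the mean of $\|\partial_1G-v\|^2$ over $Q_k$ is eventually less than $\delta^2$. For such $k$, the Cauchy--Schwarz inequality gives
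\[
\int_{Q_k}\|\partial_1g_i-v_i\|\le\delta\,\leb(Q_k)\qquad\text{for every }i.
\]
Now $\Jac(g_i)e_1=\adj(Dg_i)\,\partial_1g_i$. Writing $\partial_1g_i=(\partial_1g_i-v_i)+v_i$ and applying \eqref{eq:piola} with test function $w\phi_k$, we obtain
\[
\int_U w\Jac(g_i)\,\partial_1\phi_k=\int_{Q_k}w\,\nabla\phi_k\cdot\adj(Dg_i)(\partial_1g_i-v_i)-\int_{Q_k}\phi_k\,\nabla w\cdot\adj(Dg_i)v_i .
\]
The estimate follows from $w\le2$, $\|\nabla\phi_k\|\le1$, $0\le\phi_k\le r_k$, $\|\adj(Dg_i)\|\le L^{d-1}$ and $\|v_i\|\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that \eqref{eq:general} holds. Apply Lemma~\ref{lem:branches} to $f$ and $W$, and then to $f_1,\dots,f_m$ in turn, each time inside the previous ball. On the final ball $V$, let $h_1,\dots,h_N$ be the inverse branches of $f$, so that $N\ge1$, and let $h_{N+1},\dots,h_s$ be those of $f_1,\dots,f_m$. By \eqref{eq:general} and \eqref{eq:density} there are real constants $b_i$ with
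\[
(\rho\circ h_1)\Jac(h_1)=\sum_{i=2}^Nb_i\,(\rho\circ h_i)\Jac(h_i)+\sum_{i=N+1}^sb_i\Jac(h_i)\qquad\text{a.e.\ on }V.
\]
Take a ball $U$ in the open set $h_1(V)$ and put $g_i=h_i\circ f|_U$, so that $g_1=\id$. As preimages of null sets under $f$ are null, we may compose the last identity with $f$, multiply by $\Jac(f)$ and use the chain rule. This gives
\begin{equation}\label{eq:rep}
\rho=\sum_{i=2}^Nb_i\,(\rho\circ g_i)\Jac(g_i)+\sum_{i=N+1}^sb_i\Jac(g_i)\qquad\text{a.e.\ on }U.
\end{equation}

Let $L$ be a common Lipschitz constant of the $g_i$ and let $b=\sum_{i\ge2}|b_i|$. Fix $\delta>0$ and let $k$ be one of the indices given by Lemma~\ref{lem:tube}. Put $w_i=\rho_{k-1}\circ g_i$ for $2\le i\le N$ and $w_i=1$ for $i>N$. By \eqref{eq:small}, $r_k\Lip(w_i)\le L/k$.

For $2\le i\le N$ the mapping $g_i$ is injective, and its image lies in $h_i(V)$, which is disjoint from $Q_k\subset h_1(V)$. Hence $\rho_{k-1}=\rho_k$ on $g_i(U)$, and the area formula gives
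\[
\int_U|\rho\circ g_i-w_i|\,|\Jac(g_i)|=\int_{g_i(U)}|\rho-\rho_k|.
\]
Together with \eqref{eq:tail} and \eqref{eq:rep}, this yields
\[
\int_U\Big|\rho_k-\sum_{i=2}^sb_iw_i\Jac(g_i)\Big|\le(1+b)2^{-k}\leb(Q_k).
\]
Now test against $\partial_1\phi_k$, which is bounded by $1$ in absolute value. Using \eqref{eq:correlation} and Lemma~\ref{lem:tube}, and dividing by $\leb(Q_k)$, we find
\[
\frac1{3d}\le(1+b)2^{-k}+b\Big(2L^{d-1}\delta+\frac{L^{d+1}}k\Big).
\]
Letting $k\to\infty$ and then $\delta\to0$ gives a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Lipschitz bijections with no condition on the inverse}\label{sec:lip}
Let $\rho$ be given by Theorem~\ref{thm:B} and let $Y$ be built from it as in Section~\ref{sec:A}, whose notation we keep. There the co-Lipschitz condition served only to prevent $F_n$ from bringing in mass from far away. Without it we must follow the distant mass too, in the manner of concentration-compactness \cite{Lions}. This mass has constant density in the limit, so Theorem~\ref{thm:B} still applies.

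\begin{lemma}\label{lem:far}
Let $D\in\{Y,\Z^d\}$ and suppose that $\|p_n\|\to\infty$ along an infinite set of indices. Then there are a constant $c\in[1,2]$ and a subsequence along which $\int\psi_n(x-p_n)\,d\mu_n^D(x)\to c\int\psi$, for all $\psi_n$ and $\psi$ as in Lemma~\ref{lem:limit}.
\end{lemma}
\begin{proof}
For $\|x\|\ge1$ we have $P_n(x)=1+\eta_n(x)+q_n(x)$, where $q_n(x)=\sup_{j>n}\eta_j(T_nx/T_j)\in[0,1]$. The $j$-th function in this supremum has Lipschitz constant at most $R_jT_{j-1}/T_j=1/R_{j-1}\le1/n$, so $\Lip(q_n)\le1/n$. Also $\eta_n(p_n+\cdot)\to0$ in $L^1_{\rm loc}$, because $(\eta_n)$ converges in $L^1(\R^d)$. Pass to a subsequence along which $1+q_n(p_n)$ has a limit $c$. Then $P_n(p_n+\cdot)\to c$ in $L^1_{\rm loc}$, and we conclude from \eqref{eq:boxes} as in Lemma~\ref{lem:limit}. For $\Z^d$, replace $P$ by $1$ and take $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
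Suppose that $g\colon D\to E$ is a Lipschitz bijection, where $(D,E)$ is $(Y,\Z^d)$ or $(\Z^d,Y)$. Define the $L$-Lipschitz mappings $F_n$ as in Section~\ref{sec:A}, and let $W=B(0,1)$. An \emph{$m$-configuration} consists of an infinite set $I\subseteq\N$ and points
\[
p_{0,n}=0,\ p_{1,n},\dots,p_{m,n}\in F_n^{-1}(W),\qquad n\in I,
\]
with $\|p_{i,n}-p_{j,n}\|\to\infty$ for $i\ne j$. A $0$-configuration exists, since $F_n(0)\to0$.

Given an $m$-configuration, shrink $I$ so that each $F_n(p_{j,n}+\cdot)$ converges locally uniformly to an $L$-Lipschitz mapping $f_j$, and so that for $j\ge1$ the conclusion of Lemma~\ref{lem:far} holds for $(p_{j,n})$ with a constant $\sigma_j$. Put $\sigma_0=\rho^D$. Let $\chi,\psi\in C_c(\R^d)$ with $0\le\chi\le1$ and $\psi\ge0$. For large $n\in I$ the functions $\chi(\cdot-p_{j,n})$ have disjoint supports, so by \eqref{eq:discrete}
\begin{equation}\label{eq:cut}
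\sum_{j=0}^m\int\chi(x-p_{j,n})\,\psi(F_n(x))\,d\mu_n^D(x)\le\int\psi\circ F_n\,d\mu_n^D=\int\psi\,d\mu_n^E.
\end{equation}
Let $n\to\infty$, using Lemmas~\ref{lem:limit} and~\ref{lem:far}, and then let $\chi$ increase to $1$. We obtain
\begin{equation}\label{eq:profiles}
\sum_{j=0}^mf_j\#(\sigma_j\leb)\le\rho^E\leb .
\end{equation}
In particular each $f_j$ is regular. Since $f_j(W)\subseteq B(0,1+L)$, it also follows that $m+1\le2(1+L)^d$.

We may therefore take $m$ maximal. There is then $R>0$ such that $F_n^{-1}(W)\subseteq\bigcup_jB(p_{j,n},R)$ for all large $n\in I$; otherwise, along a subsequence, we could add one more point and obtain an $(m+1)$-configuration. If $\psi$ is supported in $W$ and $\chi=1$ on $B(0,R)$, then \eqref{eq:cut} is an equality for large $n\in I$. Hence \eqref{eq:profiles} is an equality on $W$.

If $(D,E)=(Y,\Z^d)$, this reads $f_0\#(\rho\leb)=\id\#\leb-\sum_{j\ge1}\sigma_j\,(f_j\#\leb)$ on $W$, and $f_0(0)=0\in W$. If $(D,E)=(\Z^d,Y)$, all the $\sigma_j$ are constants and it reads $\id\#(\rho\leb)=\sum_{j\ge0}\sigma_j\,(f_j\#\leb)$ on $W$. Both contradict Theorem~\ref{thm:B}.
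\end{proof}

\end{document}
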